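\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ch}{\mathrm{CH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{A short proof of the eigenspace decomposition\\ for semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sugiyama's decomposition of the higher Chow groups and the motivic homology of a semiabelian variety, with his bounds on the weights. It rests on the theorem of the cube, the basic properties of Voevodsky's motives, and two elementary lemmas on linear relations among the multiplication maps. No decomposition theorem is assumed, even for abelian varieties.
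\end{abstract}

\noindent Mathematics Subject Classification (2020): 19E15, 14C15, 14C25

\noindent Keywords: semiabelian variety, higher Chow group, motivic homology

\section{Introduction}
Fix a perfect field $k$ and a semiabelian variety $G$ over $k$, presented as an extension
\begin{equation}\label{ext}
1\to T\to G\to A\to 1,
\end{equation}
with $T$ a torus of rank $r$ and $A$ an abelian variety of dimension $g$. Multiplication by $n\in\Z$ is an endomorphism $n_G$ of $G$. It acts on the higher Chow groups and on the motivic homology of $G$ (see Notation), and for $i\geq0$ we put
\begin{align*}
\ch^q(G,s;\Q)^{(i)}&:=\{\alpha\in\ch^q(G,s;\Q)\mid n_G^*\alpha=n^i\alpha\ \text{for all } n\in\Z\},\\
H_p(G,\Q(q))_{(i)}&:=\{\alpha\in H_p(G,\Q(q))\mid n_{G*}\alpha=n^i\alpha\ \text{for all } n\in\Z\},
\end{align*}
where $0^0=1$. The classical result on these spaces was obtained with the Fourier transform.

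\begin{thm}[Beauville \cite{Be2}]\label{beau}
For every $q\geq 0$,
\[
\ch^q(A;\Q)=\bigoplus_{i=q}^{g+q}\ch^q(A;\Q)^{(i)}.
\]
\end{thm}

Sugiyama \cite[Theorem 1.3]{Su} extended it as follows. The purpose of this paper is to prove his theorem directly.

\begin{thm}[Corollary \ref{final}]\label{main}
For all integers $p,q,s$ there are natural decompositions
\begin{enumerate}[{\rm (1)}]
\item $\displaystyle \ch^q(G,s;\Q)=\bigoplus_{i=j_0}^{j_1}\ch^q(G,s;\Q)^{(i)}$,

with $j_0=\max\{0,q-s\}$ and $j_1=\min\{2g+r,\,g+q\}$;
\item $\displaystyle H_p(G,\Q(q))=\bigoplus_{i=i_0}^{i_1}H_p(G,\Q(q))_{(i)}$,

with $i_0=\max\{0,q\}$ and $i_1=\min\{2g+r,\,g+r+p-q\}$.
\end{enumerate}
\end{thm}

In \cite{Su}, the existence of the decompositions comes from the isomorphism $\M(G)\simeq\mathrm{Sym}(\M_1(G))$ of Ancona--Enright-Ward--Huber \cite{AEH}, on which the relative version \cite{AHP} also depends. That isomorphism is proved from the Fourier-theoretic results of Deninger--Murre \cite{DM} and K\"unnemann \cite{Ku}, together with Kimura finiteness. For the bounds, \cite{Su} further uses the duality theory of $1$-motives \cite{BK}, a filtration on symmetric powers, and the exactness of the tensor product of sheaves with transfers, obtained through the qfh-topology.

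We use none of these results, and we need neither the cohomology of the Poincar\'e bundle nor the Riemann--Roch theorem. Two lemmas, each proved in a few lines, take their place.

The first (Lemma \ref{key}) says that semisimplicity is automatic. If the $n_G$ with $n\geq1$ act invertibly on $\M(G)$, and if the action of $2_G$ satisfies \emph{some} polynomial equation, then the action of $n_G$ is a polynomial in $n$. Unlike semisimplicity, these hypotheses visibly pass through exact triangles, so that induction on $r$ is immediate.

The second (Lemma \ref{origin}) says that a zero-cycle on $A$ fixed by $n_{A*}$ for all $n\geq1$ is also fixed for $n=0$, because a linear recurrence can be run backwards. This starts the induction. All four bounds involving $q$ then express the fact that the codimension of a cycle lies between $0$ and the dimension of the ambient space.

\begin{rmk}
(a) Several steps are borrowed. Induction on $r$ by means of a $\Gm$-torsor comes from \cite{EW,AEH} and is also used in \cite{Su}. The projectors of Proposition \ref{ab} are the classical ones given by Fourier inversion \cite{Be1,DM}; only the way we establish them differs. Pulling back a formula for the origin along $(x,w)\mapsto nx-w$ in order to get a polynomial in $n$ is done by Bae--Feusi--Iribar L\'opez--Molcho \cite[\S1.5]{BFIM}, who obtain their formula for the origin by Fourier transform. The passage from unipotence under convolution to projectors is standard (see \cite{Ku}, and \cite{AL} for Hopf algebras), and the step with roots of unity in Lemma \ref{key} imitates Grothendieck's proof of the monodromy theorem \cite[Appendix]{ST}. We have not found Lemma \ref{key}, or the proof of Lemma \ref{origin}, in the literature.

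(b) We construct the summands $\M_i(G)$ of $\M(G)$, but we do not identify them with symmetric powers as \cite{AEH} does. Theorem \ref{main} does not require this.
\end{rmk}

Section 2 contains the criterion for semisimplicity. Section 3 proves Theorem \ref{main}, along with the remaining vanishing statements of \cite[Theorem 3.1]{Su}. Section 4 records the consequence for zero-cycles.

\subsection*{Notation}
We write $\DM$ for Voevodsky's triangulated category of geometric motives over $k$ with $\Q$-coefficients \cite{V1,MVW}. It is an idempotent complete tensor category in which $\Q(1)$ is invertible. A smooth $k$-scheme $X$ has a motive $\M(X)$, with $\M(X\times Y)=\M(X)\otimes\M(Y)$, and
\[
H_p(X,\Q(q)):=\Hom(\Q(q)[p],\M(X)).
\]
The following standard properties are all that we use about $\DM$.

\begin{enumerate}[(M1)]
\item \emph{Homotopy invariance and Mayer--Vietoris} \cite[14.5]{MVW}. A vector bundle $E\to X$ induces an isomorphism $\M(E)\simeq\M(X)$. For $V\subset X$ open, let $\M(X/V)$ be the motive of the sheaf $\Q_{\rm tr}(X)/\Q_{\rm tr}(V)$. The exact triangle $\M(V)\to\M(X)\to\M(X/V)\to\M(V)[1]$ is functorial in $(X,V)$. If $X=U\cup V$ is an open cover, then $\M(U/U\cap V)\to\M(X/V)$ is an isomorphism.

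\item \emph{Higher Chow groups} \cite{V2,V3}. For all integers $q,s$, naturally in $X$,
\[
\Hom(\M(X),\Q(q)[2q-s])\simeq\ch^q(X,s;\Q).
\]
The right side is defined by cycles of codimension $q$ on $X\times\mathbb{A}^s$, so it is zero unless $s\geq0$ and $0\leq q\leq\dim X+s$.

\item \emph{Projective bundles} \cite[Theorem 15.12]{MVW}. Let $\rho:P\to X$ be the projective bundle of a vector bundle of rank $2$. View $c_1(\OO(1))$ as a map $\M(P)\to\Q(1)[2]$, and put $\gamma=(\M(\rho)\otimes c_1(\OO(1)))\circ\M(\Delta_P)$. Then
\[
(\M(\rho),\gamma):\M(P)\to\M(X)\oplus\M(X)(1)[2]
\]
is an isomorphism.

\item \emph{Correspondences} \cite[Proposition 2.1.4]{V1}. There is a tensor functor from covariant Chow motives to $\DM$. Thus, for $X$ smooth and projective of dimension $d$, a class in $\ch^i(X\times X;\Q)$ gives a map $\M(X)\to\M(X)(i-d)[2i-2d]$. This respects composition, the graph of $f$ gives $\M(f)$, and the dual of $\M(X)$ is $\M(X)(-d)[-2d]$.

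\item \emph{Finite extensions} \cite[\S11.1]{CD}. For $L/k$ finite, base change is a tensor functor $N\mapsto N_L$ with $\M(X)_L=\M(X_L)$, and there is an adjunction isomorphism $\Hom(N_L,N'_L)\simeq\Hom(N\otimes\M(\Spec L),N')$.
\end{enumerate}

By a \emph{Hom functor} we mean $\Hom(N,-)$ or $\Hom(-,N)$, for an object $N$ of $\DM$.

\section{The motive of a commutative group}
In this section $G$ may be any smooth commutative algebraic group over $k$. Put $\psi_n=\psi_n^G:=\M(n_G)\in\End(\M(G))$, so that $\psi_m\circ\psi_n=\psi_{mn}$.

\subsection{Polynomiality and decomposition}

\begin{df}
We call $\psi^G$ \emph{polynomial} (of degree $\leq d$) if there are $\pi_0,\dots,\pi_d\in\End(\M(G))$ such that
\begin{equation}\label{poly}
\psi_n=\sum_{i=0}^d n^i\pi_i\qquad\text{for all } n\in\Z.
\end{equation}
\end{df}

\begin{lem}\label{dec}
If \eqref{poly} holds, then $\M(G)=\bigoplus_{i=0}^d\M_i(G)$, where $\M_i(G)$ is the image of $\pi_i$, and $\psi_n$ acts on $\M_i(G)$ as $n^i$. For a Hom functor $H$, the summand $H(\M_i(G))$ of $H(\M(G))$ is the $2^i$-eigenspace of $\psi_2$. It is also the subspace on which every $\psi_n$ acts as $n^i$.
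\end{lem}

\begin{proof}
Comparing coefficients of $m^in^j$ in $\psi_m\circ\psi_n=\psi_{mn}$ shows that the $\pi_i$ are orthogonal idempotents. Their sum is $\psi_1=\mathrm{id}$, and $\psi_n\circ\pi_i=n^i\pi_i$. The last two assertions hold because the numbers $2^i$ are distinct.
\end{proof}

We set $\M_i(G)=0$ for $i\notin[0,d]$.

\subsection{A criterion for polynomiality}

\begin{lem}\label{key}
Suppose that $\psi_n$ is invertible for every $n\geq1$, and that $\psi_2$ is annihilated by a nonzero polynomial with rational coefficients. Then $\psi^G$ is polynomial.
\end{lem}

\begin{proof}
Let $\phi:\Q[t,t^{-1}]\to\End(\M(G))$ be the $\Q$-linear map with $\phi(t^n)=\psi_n$, and let $J$ be its kernel. Since $(\psi_2)^j=\phi(t^{2^j})$, the second hypothesis gives $J\neq0$. If $m_G$ denotes the group law, then
\[
\phi(t^nf)=\M(m_G)\circ(\psi_n\otimes\phi(f))\circ\M(\Delta_G),
\qquad
\phi(f(t^n))=\psi_n\circ\phi(f)
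\]
for all $f$ and all $n\in\Z$. Indeed, for $f=t^a$ these formulas say that $(n+a)x=nx+ax$ and $(na)x=n(ax)$. By the first formula $J$ is an ideal, say $J=(F)$. By the second,
\begin{equation}\label{dil}
f(t)\in J\iff f(t^n)\in J\qquad(n\geq1).
\end{equation}

In particular $F(t)$ divides $F(t^n)$. So the finite set of roots of $F$ in $\mathbb{C}^\times$ is stable under all the maps $\lambda\mapsto\lambda^n$, and hence consists of roots of unity. Therefore $(t^m-1)^{d+1}\in J$ for some $m\geq1$ and $d\geq0$, and \eqref{dil} gives $(t-1)^{d+1}\in J$. Expanding $t^n=(1+(t-1))^n$ modulo $J$, we get
\[
\psi_n=\sum_{j=0}^d\binom nj\,\phi\bigl((t-1)^j\bigr)\qquad\text{for all } n\in\Z.\qedhere
\]
\end{proof}

\section{Main result}
We return to the semiabelian variety $G$ of \eqref{ext}.

\begin{thm}\label{van}
Let $p,q,s$ be integers and let $i\geq0$.
\begin{enumerate}[{\rm (1)}]
\item $\psi^G$ is polynomial of degree $\leq 2g+r$.
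\item $\ch^q(G,s;\Q)^{(i)}=0$ unless $q-s\leq i\leq g+q$.
\item $H_p(G,\Q(q))_{(i)}=0$ unless $q\leq i\leq g+r+p-q$.
\item The whole group $H_p(G,\Q(q))$ is zero under each of these conditions:

{\rm (a)} $p<q$;\quad {\rm (b)} $q>g+r$;\quad {\rm (c)} $p-2q+r<0$;

{\rm (d)} $q\in\{g+r-1,\,g+r\}$ and $p>g+q$.
\end{enumerate}
\end{thm}

Part (4) is not needed for Theorem \ref{main}. Its condition (d) combines the last two cases of \cite[Theorem 3.1\,(1)]{Su}.

\begin{cor}\label{final}
Theorem \ref{main} holds.
\end{cor}

\begin{proof}
By (1) and Lemma \ref{dec}, both groups are the direct sums of their eigenspaces with $0\leq i\leq 2g+r$. By (2) and (3), only the stated indices contribute. The decompositions are natural because homomorphisms commute with multiplication by $n$.
\end{proof}

\subsection{Proof of the main result}

\subsubsection{Reduction to a split torus}\label{red}
Choose a finite extension $L/k$ that splits $T$. The map $\M(\Spec L)\to\Q$ has a section, namely the transposed graph divided by $[L:k]$. By (M5), base change to $L$ is therefore faithful.

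Suppose Theorem \ref{van} holds for $G_L$. The groups in (2)--(4) embed in the corresponding groups for $G_L$, so (2)--(4) hold for $G$. By interpolation, the $\pi_i$ for $G_L$ are rational linear combinations of $\psi_0,\dots,\psi_{2g+r}$. By faithfulness, the same combinations satisfy \eqref{poly} over $k$. Thus we may assume that $T=\Gm^r$.

\subsubsection{The case of an abelian variety}

\begin{lem}\label{origin}
If $z\in\ch_0(A;\Q)$ satisfies $n_{A*}z=z$ for all $n\geq1$, then $z=\deg(z)\,[0]$.
\end{lem}

\begin{proof}
Since $\ch_0(A;\Q)$ embeds in $\ch_0(A_{\bar k};\Q)$, we may assume that $k$ is algebraically closed. We compute in the commutative ring $\ch_0(A;\Q)$ with the Pontryagin product $[a][b]=[a+b]$, whose unit is $[0]$. Write $z=\sum_{a\in S}m_a[a]$, with $S\subset A(k)$ a finite set containing $0$. For $n\geq0$ put
\[
z_n:=n_{A*}z-z=\sum_{a\in S}m_a[a]^n-z\,[0]^n.
\]
Every $[a]$ with $a\in S$ is a root of the polynomial $\sum_n c_nt^n:=\prod_{a\in S}(t-[a])$. Hence $\sum_n c_nz_n=0$. But $z_n=0$ for $n\geq1$, and $c_0=\pm\prod_{a\in S}[a]$ is a unit. So $z_0=\deg(z)[0]-z$ is zero.
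\end{proof}

\begin{prop}\label{ab}
$\psi^A$ is polynomial of degree $\leq2g$, and $\M_i(A)$ is a direct summand of $\M(A)(i-g)[2i-2g]$.
\end{prop}

\begin{proof}
Let $\theta$ be the class of a symmetric ample line bundle on $A$. For morphisms $u,v$ from a variety to $A$, put
\[
\ell(u,v):=(u+v)^*\theta-u^*\theta-v^*\theta.
\]
By the theorem of the cube, this symmetric expression is additive in each variable, and $n_A$ has degree $n^{2g}$ for $n\neq0$ \cite[\S6]{Mu}. Let $\ell:=\ell(p_1,p_2)\in\ch^1(A\times A;\Q)$; its powers below are intersection powers.

The number $c:=\deg(\ell^{2g})$ is not zero. Indeed, $2\ell=\ell(p_1,p_2)-\ell(p_1,-p_2)$ is the pull-back of $p_1^*\theta-p_2^*\theta$ under the isogeny $(x,y)\mapsto(x+y,x-y)$, and
\[
\deg\bigl((p_1^*\theta-p_2^*\theta)^{2g}\bigr)=(-1)^g\binom{2g}{g}\bigl(\deg(\theta^g)\bigr)^2\neq0.
\]

Put $z:=p_{1*}(\ell^{2g})$. For $n\geq1$, flat base change gives
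\[
n_A^*z=p_{1*}\bigl(\ell(np_1,p_2)^{2g}\bigr)=n^{2g}z.
\]
Applying $n_{A*}$ and using $n_{A*}n_A^*=n^{2g}$, we find $n_{A*}z=z$. So $z=c\,[0]$ by Lemma \ref{origin}.

Now let $n\in\Z$. The graph $\Gamma_n$ of $n_A$ is the fibre over $0$ of the smooth map $A\times A\to A$, $(x,w)\mapsto nx-w$. Pull back the equality $c\,[0]=z$ along this map. Flat base change, with coordinates $(x,y,w)$ on $A^3$, yields
\begin{align*}
c\,[\Gamma_n]&=p_{13*}\bigl(\ell(nx-w,y)^{2g}\bigr)
=p_{13*}\bigl((n\,p_{12}^*\ell-p_{23}^*\ell)^{2g}\bigr)\\
&=\sum_{i=0}^{2g}n^i(-1)^i\binom{2g}{i}\,\ell^{2g-i}\circ\ell^i,
\end{align*}
where $\circ$ is composition of correspondences. By (M4) this is an identity of the form \eqref{poly}, in which $\pi_i$ is a multiple of the composite
\[
\M(A)\xrightarrow{\ \ell^i\ }\M(A)(i-g)[2i-2g]\xrightarrow{\ \ell^{2g-i}\ }\M(A).
\]
So the identity of $\M_i(A)$ factors through the middle term.
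\end{proof}

\subsubsection{The general case}
Let $T=\Gm^r$ with $r\geq1$, and let $B$ be the quotient of $G$ by the first factor $\Gm$. It is an extension of $A$ by $\Gm^{r-1}$. We need the Gysin triangle of the torsor $G\to B$, and we construct it so as to keep track of multiplication by $n$.

\begin{lem}\label{tri}
There is an exact triangle
\begin{equation}\label{gys}
\M(B)(1)[1]\xrightarrow{\ u\ }\M(G)\xrightarrow{\ v\ }\M(B)\longrightarrow\M(B)(1)[2]
\end{equation}
of which $\bigl(n\cdot\psi_n^B(1)[1],\ \psi_n^G,\ \psi_n^B\bigr)$ is an endomorphism for every $n\geq1$.
\end{lem}

\begin{proof}
Let $\rho:P=G\times^{\Gm}\PP^1\to B$ be the associated $\PP^1$-bundle, with sections $D_0$ and $D_\infty$. The open sets $U=P\setminus D_\infty$ and $V=P\setminus D_0$ are line bundles over $B$, and $U\cap V=G$. The map $(x,t)\mapsto(nx,t^n)$ of $G\times\PP^1$ descends to a map $n_P:P\to P$. It covers $n_B$, extends $n_G$, preserves $U$ and $V$, and satisfies $n_P^*D_0=nD_0$. By (M1), the triangle of the pair $(U,G)$ reads
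\[
\M(G)\to\M(B)\to\M(P/V)\to\M(G)[1],
\]
and $n_G$, $n_B$, $n_P$ define an endomorphism of it.

To identify the third term, apply (M3) to $P=\PP(\rho_*\OO(D_0))$, for which $\OO(1)=\OO(D_0)$. This line bundle is trivial on $V$, so $\M(V)\to\M(P)$ is the inclusion of the first summand of $\M(B)\oplus\M(B)(1)[2]$. Hence $\M(P)\to\M(P/V)$ is identified with the split epimorphism $\gamma:\M(P)\to\M(B)(1)[2]$. Finally, $n_P^*D_0=nD_0$ gives
\[
\gamma\circ\M(n_P)=\bigl(n\cdot\psi_n^B(1)[2]\bigr)\circ\gamma,
\]
so $n_P$ acts on the third term as $n\cdot\psi_n^B(1)[2]$. Rotating gives \eqref{gys}.
\end{proof}

\begin{prop}\label{ind}
Let $T=\Gm^r$ with $r\geq0$. Then $\psi^G$ is polynomial of degree $\leq2g+r$. Moreover, if $i\in\Z$ and a Hom functor $H$ vanishes on the objects
\[
N_{i,j}:=\M(A)(i-g)[2i-2g-j]\qquad(0\leq j\leq r),
\]
then $H(\M_i(G))=0$.
\end{prop}

\begin{proof}
The case $r=0$ is Proposition \ref{ab}. Let $r\geq1$, and assume both assertions for $B$.

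For $n\geq1$ the map $\psi_n^B$ is invertible by Lemma \ref{dec}. Hence so is $\psi_n^G$, by Lemma \ref{tri} and the five lemma. Next, the polynomial $f(t)=\prod_{i=0}^{2g+r}(t-2^i)$ annihilates both $\psi_2^B$ and $2\psi_2^B$. So $e:=f(\psi_2^G)$ satisfies $v\circ e=0$ and $e\circ u=0$. The first equality shows that $e$ factors through $u$, and the second then gives $e^2=0$. By Lemma \ref{key}, $\psi^G$ is polynomial. Since $f(2^i)^2\pi_i=e^2\circ\pi_i=0$, we have $\pi_i=0$ for $i>2g+r$.

Now apply $H$ to \eqref{gys}. The endomorphism attached to $n=2$ is diagonalizable on each term by Lemma \ref{dec}, so its $2^i$-eigenspaces form an exact sequence
\[
H\bigl(\M_{i-1}(B)(1)[1]\bigr)\to H(\M_i(G))\to H(\M_i(B)),
\]
with the arrows reversed if $H$ is contravariant. The right term is zero by induction. So is the left term, by induction for the Hom functor $H(-(1)[1])$, because $N_{i-1,j}(1)[1]=N_{i,j+1}$.
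\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
By \S\ref{red} we may assume that $T$ is split. Then (1) is contained in Proposition \ref{ind}. For $0\leq j\leq r$, (M2) and the duality in (M4) give
\begin{align*}
\Hom(N_{i,j},\Q(q)[2q-s])&\simeq\ch^{g+q-i}(A,s-j;\Q),\\
\Hom(\Q(q)[p],N_{i,j})&\simeq\ch^{i-q}(A,p-2q+j;\Q).
\end{align*}
If the first group is nonzero, then $0\leq g+q-i\leq g+s-j$, whence $q-s\leq i\leq g+q$. If the second is nonzero, then $0\leq i-q\leq g+p-2q+j$, whence $q\leq i\leq g+r+p-q$. So (2) and (3) follow from Proposition \ref{ind} and Lemma \ref{dec}.

For (4), repeated use of \eqref{gys} shows that $H_p(G,\Q(q))$ is zero as soon as the groups
\[
\Hom(\Q(q)[p],\M(A)(j)[j])\simeq\ch^a(A,b;\Q),\qquad a=g+j-q,\quad b=p-2q+j,
\]
are zero for $0\leq j\leq r$. In cases (a), (b), (c) we have $a>g+b$, $a<0$, $b<0$ respectively. In case (d) we have $a\leq1$ and $b>a$, and in this range $\ch^a(X,b)=0$ for every smooth variety $X$ \cite{Bl2}.
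\end{proof}

\section{Suslin homology in degree zero}
Let $I_G$ be the subgroup of classes of degree zero in the Suslin homology $H_0^S(G,\Z)$, and recall that $H_0^S(G,\Z)\otimes\Q=H_0(G,\Q(0))$. As in \cite[\S4]{Su}, the decomposition implies the rational form of Bloch's nilpotence theorem \cite{Bl1} for $G$.

\begin{cor}
For $m>g+r$, the Pontryagin power $I_G^{*m}$ is a torsion group.
\end{cor}

\begin{proof}
By Theorem \ref{main}\,(2), only the indices $0\leq i\leq g+r$ occur in $H_0(G,\Q(0))$. The subspace $I_G\otimes\Q$ is killed by $\psi_0=\pi_0$, so it involves only indices $i\geq1$. Indices add under the Pontryagin product, since each $n_{G*}$ respects that product. Thus $I_G^{*m}\otimes\Q$ involves only indices $i\geq m$.
\end{proof}

\end{document}
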